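\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\fro}[1]{\Vert#1\Vert_{\mathrm F}}
\newcommand{\conv}{\circledast}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\va}{\bm{a}}\newcommand{\vb}{\bm{b}}\newcommand{\vg}{\bm{g}}
\newcommand{\vh}{\bm{h}}\newcommand{\vq}{\bm{q}}\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}\newcommand{\vw}{\bm{w}}\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}\newcommand{\vz}{\bm{z}}\newcommand{\vxi}{\bm{\xi}}
\newcommand{\vphi}{\bm{\phi}}\newcommand{\vpsi}{\bm{\psi}}
\newcommand{\uh}{\underline{\vh}}
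\newcommand{\mA}{\bm{A}}\newcommand{\mB}{\bm{B}}\newcommand{\mC}{\bm{C}}
\newcommand{\mG}{\bm{G}}\newcommand{\mJ}{\bm{J}}\newcommand{\mN}{\bm{N}}
\newcommand{\mP}{\bm{P}}\newcommand{\mQ}{\bm{Q}}\newcommand{\mS}{\bm{S}}
\newcommand{\mT}{\bm{T}}\newcommand{\mX}{\bm{X}}\newcommand{\mY}{\bm{Y}}
\newcommand{\mZ}{\bm{Z}}\newcommand{\mPhi}{\bm{\Phi}}\newcommand{\mPsi}{\bm{\Psi}}
\newcommand{\mDelta}{\bm{\Delta}}\newcommand{\mId}{\mathbf{I}}

\title{Spectral Methods for Passive Imaging:\\ A Short Proof of the Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the recovery of $M$ time-limited channels from noisy recordings of one unknown source. Lee, Krahmer, and Romberg proved finite-sample guarantees for an eigenvector method when each channel lies in a generic subspace of dimension $D$. Their argument rests on suprema of chaos processes and several entropy estimates.

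We give a short proof of their two main theorems from the Hoeffding, Hanson--Wright, and matrix Chernoff inequalities. The proof also improves the bounds. With $L$ samples per channel and signal-to-noise ratio $\eta$, the error is at most $\sqrt{D/(\eta L)}$ up to logarithmic factors, for random and for deterministic sources.
\end{abstract}

\noindent\textbf{Key words.} passive imaging, blind deconvolution, spectral gap, matrix concentration

\noindent\textbf{AMS subject classifications.} 15B52, 93B30, 94A12

\section{Introduction}

This paper gives a short analysis of a spectral method for passive imaging. In this problem, $M$ sensors listen to a signal that nobody has designed or recorded, and each sensor receives it through its own channel. The channels describe the medium, and they are what one wants to recover. Mathematically, we are given $L$ noisy samples of the convolution of one unknown source with each of $M$ unknown filters of length $K$.

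The cross-convolution method \cite{xu} reduces this task to computing an eigenvector, but the spectral gap that controls its accuracy can be tiny. Lee, Krahmer, and Romberg \cite{lkr} showed that the gap opens once each filter is confined to a known generic subspace of dimension $D$. They proved two error bounds for the resulting estimator, one for random sources and one for deterministic sources. Their proof subtracts from the data matrix its expectation and splits the difference into signal, cross, and noise terms. These are split further, and the pieces are controlled with bounds on suprema of chaos processes \cite{kmr}, Maurey's empirical method, and duality of covering numbers.

Our contribution is a proof of both theorems that needs none of this machinery. Write $\mA$ for the data matrix and $\vu$ for the true coefficient vector. The proof rests on three observations.
\begin{enumerate}
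\item The norm of $\mA-\E\mA$ is not needed. It is enough to bound $\mA$ from below on $\vu^\perp$ and to bound the single vector $\mA\vu$.
\item For the lower bound, the recordings need not be split into signal and noise terms of different orders. The matrix $\mA$ dominates a block diagonal matrix minus a Gram matrix $\mX^*\mX$. The $M$ column blocks of $\mX$ are independent, and $\E\mX$ vanishes on $\vu^\perp$. After centering, $\mX\mX^*$ is a sum of independent matrices, and one application of the matrix Chernoff inequality controls it.
\item In $\mA\vu$ the noise-free part cancels. Given the subspaces, each entry is a centered polynomial of degree two in the noise, so scalar inequalities suffice.
\end{enumerate}
The third observation also sharpens the result, because \cite{lkr} bounds the action of the cross term on $\vu$ by its operator norm. For deterministic sources we gain a factor of at least $\sqrt K$, up to logarithms.

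\subsection*{Related work}
The eigenvector approach to multichannel deconvolution dates to the 1990s \cite{xu,gurelli,moulines}. The closest work to ours is \cite{lkr}, and we know of no other proof of its theorems. The model and the estimator come from that paper, as do two ideas in Section~5.2 there. One is to commute circulant matrices so that the off-diagonal blocks factor. The other is to condition on all channels but one when treating a diagonal block. Lemma~\ref{lem:gauss}(ii) below is a version of their Lemma~5.3, proved here with a net. We use no result of \cite{lkr}.

The same probabilistic assumptions were used for a bilinear channel model in \cite{ltr}. A different linearization, which puts the subspace constraint on other unknowns and does not use time-limited filters, is analyzed in \cite{ling,llb}.

Our techniques are standard. Bounding an eigenvector error by a residual over a gap goes back at least to Davis and Kahan \cite{dk}. Treating a matrix with independent columns as a sum of independent positive semidefinite matrices is Rudelson's method \cite{rudelson}, which we use in the form given by Tropp \cite{tropp}. Bounding a random convolution operator by its largest Fourier coefficient is familiar from random Toeplitz matrices \cite{meckes}.

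\section{Spectral Methods for Blind Deconvolution}

This section fixes the notation and recalls the estimator of \cite{lkr}.

\subsection{Problem formulation}
Let $M\ge2$ and $1\le D<K\le L$. The data are
\begin{equation}\label{eq:model}
\vy_m=\vh_m\conv\vx+\vw_m\in\cz^L,\qquad m=1,\dots,M,
\end{equation}
where $\conv$ is circular convolution, $\vx$ is the source, and $\vw_m$ is noise. Each filter has the form $\vh_m=\mS^*\uh_m$ with $\uh_m\in\cz^K$ and $\mS=[\,\mId_K\ \ \bm 0\,]\in\cz^{K\times L}$.

For $\va\in\cz^L$, let $\mC_{\va}$ be the circulant matrix with $\mC_{\va}\vb=\va\conv\vb=\mC_{\vb}\va$, and put $\mT_{\va}=\mC_{\va}\mS^*$. We write $\norm{\cdot}$ for the Euclidean norm of a vector and the spectral norm of a matrix. The discrete Fourier transform diagonalizes all circulant matrices, so they commute with each other and with their adjoints, and
\begin{equation}\label{eq:circ}
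\norm{\mC_{\va}}=\max_{0\le j<L}\Big|\sum_{k=0}^{L-1}a_ke^{-2\pi\mathrm ijk/L}\Big|,
\qquad \norm{\mC_{\va}^*\mS^*}=\norm{\mT_{\va}}.
\end{equation}
Every row and column of $\mC_{\va}$ is a permutation of $\va$, and
\begin{equation}\label{eq:frob}
\fro{\mT_{\va}}^2=\fro{\mS\mC_{\va}}^2=K\norm{\va}^2,\qquad \tr(\mC_{\va}^*\mC_{\vb})=L\,\va^*\vb .
\end{equation}

\subsection{Cross-convolution method}
Since convolution is commutative, the source cancels from the differences
\begin{equation}\label{eq:cancel}
\mT_{\vy_n}\uh_m-\mT_{\vy_m}\uh_n=\mC_{\vh_m}\vw_n-\mC_{\vh_n}\vw_m .
\end{equation}
Let $\mY$ be the matrix that sends $(\vg_1,\dots,\vg_M)\in\cz^{MK}$ to $(\mT_{\vy_n}\vg_m-\mT_{\vy_m}\vg_n)_{m<n}$. Without noise, $\uh=(\uh_1,\dots,\uh_M)$ is a null vector of $\mY$. The classical method estimates it by a lowest eigenvector of $\mY^*\mY$.

\subsection{Subspace-constrained cross-convolution (SCCC) method}
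Suppose now that $\uh_m=\mPhi_m\vu_m$, where $\mPhi_m\in\cz^{K\times D}$ is known and $\vu=(\vu_1,\dots,\vu_M)\ne\bm0$ is fixed but unknown. Let $\mPhi$ be block diagonal with blocks $\mPhi_m$, let $\sigma_w^2$ be the noise variance, and set
\[
\mA=\mPhi^*\big(\mY^*\mY-\sigma_w^2(M-1)L\,\mId_{MK}\big)\mPhi .
\]
The SCCC estimate is $\widehat{\uh}=\mPhi\widehat{\vu}$, where $\widehat{\vu}\in\cz^{MD}$ is a unit eigenvector of $\mA$ for its smallest eigenvalue. From the definition of $\mY$, the $m$th block of $\mA\vv$ is
\begin{equation}\label{eq:blocks}
(\mA\vv)_m=\mPhi_m^*\sum_{n\ne m}\Big[\mT_{\vy_n}^*\big(\mT_{\vy_n}\mPhi_m\vv_m-\mT_{\vy_m}\mPhi_n\vv_n\big)-\sigma_w^2L\,\mPhi_m\vv_m\Big].
\end{equation}
The error is measured by $\sin\angle(\widehat{\uh},\uh)=\min_{c\in\cz}\norm{\uh-c\,\widehat{\uh}}/\norm{\uh}$.

\section{Main Results}

\subsection{Non-asymptotic Analysis}
Fix $\tau\ge2$. Call a random vector $\vxi$ \emph{standard subgaussian} if its entries are independent and satisfy $\E\xi_j=0$, $\E|\xi_j|^2=1$, and $\E\exp(|\xi_j|^2/\tau^2)\le2$. The assumptions are those of \cite{lkr}.
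\begin{itemize}
\item[(A1)] \textbf{Generic subspaces.} All entries of $\mPhi_1,\dots,\mPhi_M$ are independent $\mathcal{CN}(0,1)$ variables.
\item[(A2)] \textbf{Random noise.} The vector $\vw=(\vw_1,\dots,\vw_M)$ is independent of $\mPhi$, and $\vw/\sigma_w$ is standard subgaussian.\footnote{In \cite{lkr} the $\vw_m$ are called iid subgaussian vectors. We read this as the proof there does, to include independence of the entries. That proof applies \cite[Theorem~3.1]{kmr} to the noise, which assumes independent entries, and it treats sums of the $\norm{\vw_m}^2$ as $\chi^2$ variables.}
\end{itemize}
The signal-to-noise ratio, the flatness of the channels, and the logarithmic factor are
\[
\eta=\frac{\E_{\mPhi}\sum_m\norm{\vh_m\conv\vx}^2}{\E\sum_m\norm{\vw_m}^2}=\frac{K\norm{\vx}^2\norm{\vu}^2}{ML\sigma_w^2},
\qquad
\mu=\max_m\frac{\sqrt M\norm{\vu_m}}{\norm{\vu}},
\qquad
\Lambda=\log(MKL).
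\]
As in \cite{lkr}, the two theorems concern $\mu=O(1)$. Their constants $C_1,C_2$ depend only on $\beta$, $\tau$, an upper bound for $\mu$, and, in the second theorem, $C_3$.

\begin{theorem}[Random Source]\label{thm:rand}
Assume (A1) and (A2). Let $\vx/\sigma_x$ be standard subgaussian and independent of $(\mPhi,\vw)$. For every $\beta\in\mathbb N$ there are $C_1,C_2$ such that if
\[
M\ge C_1\Lambda^3\quad\text{and}\quad K\ge C_1D\Lambda^5,
\]
then, outside an event of probability at most $10K^{-\beta}$,
\[
\sin\angle(\widehat{\uh},\uh)\le C_2\Lambda^2\sqrt{\frac{D}{\eta L}}\qquad\text{whenever }\eta\ge1 .
\]
\end{theorem}

\begin{theorem}[Deterministic Source]\label{thm:det}
Assume (A1) and (A2). Let $\vx$ be fixed, with $\norm{\mT_{\vx}}^2\le C_3\norm{\vx}^2$ and $\eta\ge1$. For every $\beta\in\mathbb N$ there are $C_1,C_2$ such that if
\[
M\ge C_1\Lambda^2\quad\text{and}\quad K\ge C_1D\Lambda^3,
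\]
then, with probability at least $1-8K^{-\beta}$,
\[
\sin\angle(\widehat{\uh},\uh)\le C_2\Lambda^{3/2}\sqrt{\frac{D}{\eta L}} .
\]
\end{theorem}

These statements contain Theorems~3.1 and~3.2 of \cite{lkr}. Those theorems assume $\eta\ge1$, $L\ge3K$, $M\ge C_1\Lambda^\alpha$, and $K\ge C_1D\Lambda^\alpha$ for some absolute constant $\alpha$, together with a further lower bound on $L$. With probability $1-CK^{-\beta}$, they bound the error by
\[
C_2\Lambda^\alpha\Big(\frac{\sqrt K/M+\sqrt D}{\sqrt{\eta L}}+\frac{\sqrt D}{\eta\sqrt{ML}}\Big)
\qquad\text{and}\qquad
C_2\Lambda^\alpha\,\frac{K/M+\sqrt{KD}}{\sqrt{\eta L}},
\]
respectively. The second also assumes $\rho_{\vx}\le C_3\norm{\vx}^2$, where $\rho_{\vx}$ is the norm of a principal submatrix of $\mC_{\vx}^*\mC_{\vx}$ of order $3K-2$. That submatrix contains $\mT_{\vx}^*\mT_{\vx}$, so $\norm{\mT_{\vx}}^2\le\rho_{\vx}$. Both theorems therefore follow from ours with $\alpha=5$, and the only condition on the sample size that we keep is $L\ge K$.

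\begin{rem}
The rate has a simple benchmark. If $\vx$ is a known unit impulse, least squares projects $\mS\vy_m$ onto the range of $\mPhi_m$. Its total mean squared error is $MD\sigma_w^2$, which is exactly $D/(\eta L)$ times $\E\norm{\uh}^2$. The blind estimator matches this rate up to logarithmic factors, in agreement with the simulations in \cite[Section~4]{lkr}.
\end{rem}

\subsection{Proof of Main Results}
Both theorems follow from one statement about a fixed source. From here on, $C$ denotes a constant that depends only on $\tau$ and may change from line to line.

\begin{proposition}\label{prop:main}
Assume (A1) and (A2), fix $\vx\ne\bm0$ and $t\ge1$, and put
\[
\kappa=\norm{\mT_{\vx}}^2/\norm{\vx}^2,\qquad \nu=\kappa\mu^2+1/\eta .
\]
There is a constant $C_0$, depending only on $\tau$, such that if
\begin{equation}\label{eq:cond}
M\ge C_0\nu t^2\quad\text{and}\quad K\ge C_0\nu^2t^2(D+t),
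\end{equation}
then, with probability at least $1-8MLe^{-t}$,
\[
\sin\angle(\widehat{\uh},\uh)\le\varepsilon:=C\mu^2t^{3/2}\sqrt{\frac{\kappa D}{\eta L}} .
\]
\end{proposition}

\begin{proof}
Dividing $\vu$, $\vx$, and $\vw$ by $\norm{\vu}$, $\norm{\vx}$, and $\norm{\vu}\norm{\vx}$ multiplies $\mA$ by a positive number and leaves $\eta,\mu,\kappa$ unchanged. So assume $\norm{\vu}=\norm{\vx}=1$. Then $\mu,\kappa,\nu\ge1$ and
\begin{equation}\label{eq:scales}
\norm{\mT_{\vx}}^2=\kappa,\qquad \norm{\vu_m}^2\le\frac{\mu^2}{M},\qquad \sigma_w^2=\frac{K}{\eta ML}\le\frac1{\eta M}.
\end{equation}
We use three lemmas, proved in Section~\ref{sec:lemmas} under this normalization and \eqref{eq:cond}, with $C_0$ chosen last. The first looks at one channel at a time.

\begin{lemma}\label{lem:channel}
There is an event $\mathcal E$ of probability at least $1-4MLe^{-t}$ on which, for every $m$,
\begin{itemize}
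\item[(a)] $\frac K2\mId_D\preceq\mPhi_m^*\mPhi_m\preceq2K\mId_D$;
\item[(b)] $\norm{\mC_{\vh_m}}^2\le t\mu^2K/M$;
\item[(c)] $\norm{\mT_{\vy_m}}^2\le Ct\nu K/M$;
\item[(d)] $\big|\norm{\vy_m}^2-K\norm{\vu_m}^2-\sigma_w^2L\big|\le Ct\nu\sqrt K/M$.
\end{itemize}
\end{lemma}

The other two give the spectral gap and the residual.

\begin{lemma}\label{lem:gap}
On $\mathcal E$, outside an event of probability at most $2MLe^{-t}$, we have $\vv^*\mA\vv\ge K^2/4$ for all unit vectors $\vv\perp\vu$.
\end{lemma}

\begin{lemma}\label{lem:res}
On $\mathcal E$, outside an event of probability at most $2MLe^{-t}$, we have
\[
\norm{\mA\vu}\le CK^2\mu^2t^{3/2}\sqrt{\kappa D/(\eta L)} .
\]
\end{lemma}

Suppose that all three conclusions hold. Complete $\vq_1=\widehat{\vu}$ to an orthonormal eigenbasis $(\vq_i)$ of $\mA$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. By Lemma~\ref{lem:gap} and the Courant--Fischer theorem, $\lambda_2\ge K^2/4$. Hence
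\[
\norm{\mA\vu}^2\ge\sum_{i\ge2}\lambda_i^2|\vq_i^*\vu|^2\ge\frac{K^4}{16}\sin^2\angle(\widehat{\vu},\vu).
\]
By Lemma~\ref{lem:channel}(a), the condition number of $\mPhi$ is at most $2$. Therefore
\[
\sin\angle(\widehat{\uh},\uh)\le2\sin\angle(\widehat{\vu},\vu)\le8\norm{\mA\vu}/K^2,
\]
and Lemma~\ref{lem:res} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Take $t=(\beta+1)\Lambda$, so that $MLe^{-t}\le K^{-\beta}$. We have $\kappa\le C_3$ and $\nu\le C_3\mu^2+1$, so \eqref{eq:cond} holds when $C_1$ is large. Apply Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Take the same $t$. Apply Theorem~\ref{thm:hw} below to the $L$ Fourier coefficients of $\vx$ and to $\norm{\vx}^2$. By \eqref{eq:circ}, outside an event of probability $(L+1)e^{-t}\le2K^{-\beta}$,
\[
\norm{\mC_{\vx}}^2\le CtL\sigma_x^2,\qquad \norm{\vx}^2\ge\sigma_x^2(L-Ct\sqrt L)\ge L\sigma_x^2/2 .
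\]
The last step uses $L\ge K\ge C_1\Lambda^5$. Condition on such an $\vx$ with $\eta\ge1$. Then $\kappa\le Ct$ and $\nu\le C\mu^2t$, so \eqref{eq:cond} holds when $C_1$ is large. Apply Proposition~\ref{prop:main}.
\end{proof}

\begin{rem}
In Theorem~\ref{thm:rand}, $\eta$ depends on $\norm{\vx}$, as it does in \cite{lkr}. If $\norm{\vx}^2$ is replaced by its mean in the definition of $\eta$, the same proof applies, because $\norm{\vx}^2\ge L\sigma_x^2/2$ on the event used above.
\end{rem}

\section{Proof of Key Lemmas}\label{sec:lemmas}

We quote two concentration results. The first combines the inequalities of Hoeffding \cite[Proposition~5.10]{vershynin} and Hanson--Wright \cite[Theorem~1.1]{rv}. Appendix~\ref{sec:toolbox} gives the routine passage from real to complex variables.

\begin{theorem}[Hoeffding and Hanson--Wright]\label{thm:hw}
Let $\vxi\in\cz^n$ be standard subgaussian, and fix $\vb\in\cz^n$, $\mQ\in\cz^{n\times n}$, and $t\ge1$. Each of the bounds
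\[
|\vb^*\vxi|\le C\sqrt t\,\norm{\vb},\qquad
|\vxi^*\mQ\vxi-\tr\mQ|\le C\big(\sqrt t\,\fro{\mQ}+t\norm{\mQ}\big)\le2Ct\fro{\mQ}
\]
holds with probability at least $1-e^{-t}$.
\end{theorem}

\begin{theorem}[{Matrix Chernoff \cite[Theorem~1.1]{tropp}}]\label{thm:chernoff}
Let $\mP_1,\dots,\mP_M$ be independent positive semidefinite $L\times L$ random matrices with $\norm{\mP_m}\le R$. If $s\ge e^2\norm{\sum_m\E\mP_m}$, then
\[
\mathbb P\Big(\Big\Vert\sum_m\mP_m\Big\Vert\ge s\Big)\le L\Big(\frac{e\norm{\sum_m\E\mP_m}}{s}\Big)^{s/R}\le Le^{-s/R}.
\]
\end{theorem}

We also need two facts about Gaussian matrices.

\begin{lemma}\label{lem:gauss}
Let $\mPsi\in\cz^{K\times D}$ have independent $\mathcal{CN}(0,1)$ entries. Fix $\mG\in\cz^{K\times K}$ and put $\mDelta=\mPsi^*\mG\mPsi-\tr(\mG)\mId_D$.
\begin{itemize}
\item[(i)] $\E\mDelta=\bm0$, and $\E\norm{\mDelta\vq}^2=D\fro{\mG}^2\norm{\vq}^2$ for every $\vq\in\cz^D$.
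\item[(ii)] If $\mG$ is Hermitian, $t\ge1$, and $D+t\le K$, then $\norm{\mDelta}\le C\norm{\mG}\sqrt{K(D+t)}$ with probability at least $1-e^{-t}$.
\end{itemize}
\end{lemma}

\begin{proof}
Independent $\mathcal{CN}(0,1)$ variables satisfy $\E[\bar g_ig_jg_k\bar g_l]=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}$. Hence every entry of $\mDelta$ has mean zero and variance $\fro{\mG}^2$. This gives (i) when $\vq$ is a coordinate vector, and unitary invariance gives the general case.

For (ii), take a $1/4$-net of the unit sphere of $\cz^D$ with at most $9^{2D}$ points. Then $\norm{\mDelta}\le2\max_{\vq}|\vq^*\mDelta\vq|$, the maximum being over the net \cite[Lemmas~5.2 and~5.4]{vershynin}. Each $\mPsi\vq$ is a standard complex Gaussian vector. Apply Theorem~\ref{thm:hw} to it with $5(D+t)$ in place of $t$, use $\fro{\mG}\le\sqrt K\norm{\mG}$, and take a union bound.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:channel}}
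Part (a) is Lemma~\ref{lem:gauss}(ii) with $\mG=\mId_K$, together with \eqref{eq:cond}.

Each Fourier coefficient of $\vh_m$ has law $\mathcal{CN}(0,K\norm{\vu_m}^2)$, so its squared modulus exceeds $tK\norm{\vu_m}^2$ with probability at most $e^{-t}$. By \eqref{eq:circ}, this gives (b). In the same way, Theorem~\ref{thm:hw} gives $\norm{\mC_{\vw_m}}^2\le Ct\sigma_w^2L=CtK/(\eta M)$. Part (c) follows, since $\mT_{\vy_m}=\mC_{\vh_m}\mT_{\vx}+\mC_{\vw_m}\mS^*$.

For (d), note that $\vy_m$ has the law of $\mJ\vxi$, where $\mJ=[\,\norm{\vu_m}\mT_{\vx}\ \ \sigma_w\mId_L\,]$ and $\vxi$ is standard subgaussian. We have $\tr(\mJ^*\mJ)=K\norm{\vu_m}^2+\sigma_w^2L$. By \eqref{eq:scales} and $L\ge K$,
\[
\fro{\mJ^*\mJ}=\fro{\mJ\mJ^*}\le\norm{\vu_m}^2\kappa\sqrt K+\sigma_w^2\sqrt L\le\nu\sqrt K/M .
\]
Theorem~\ref{thm:hw} now gives (d). In total we have excluded $M(2L+2)\le4ML$ events, each of probability at most $e^{-t}$.\qed

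\subsection{Proof of Lemma~\ref{lem:gap}}
Define
\[
\mB_m=\sum_{n\ne m}\big(\mT_{\vy_n}^*\mT_{\vy_n}-\sigma_w^2L\,\mId_K\big),\qquad
\mX_m=\mC_{\vy_m}^*\mS^*\mPhi_m\in\cz^{L\times D}.
\]
By \eqref{eq:blocks}, the diagonal blocks of $\mA$ are $\mPhi_m^*\mB_m\mPhi_m$. Since $\mC_{\vy_n}^*\mC_{\vy_m}=\mC_{\vy_m}\mC_{\vy_n}^*$, the $(m,n)$ block for $n\ne m$ is $-\mX_m^*\mX_n$. Subtracting the nonnegative terms $\norm{\mX_m\vv_m}^2$ completes a square, and so
\begin{equation}\label{eq:split}
\vv^*\mA\vv\ge\sum_m\vv_m^*\mPhi_m^*\mB_m\mPhi_m\vv_m-\Big\Vert\sum_m\mX_m\vv_m\Big\Vert^2 .
\end{equation}
For unit $\vv\perp\vu$, we show that the first term is at least $K^2/2$ and the subtracted term is at most $K^2/4$.

\medskip\noindent\textbf{Diagonal block portion:}
On $\mathcal E$, parts (c) and (d) of Lemma~\ref{lem:channel}, with \eqref{eq:frob} and \eqref{eq:scales}, give
\[
\norm{\mB_m}\le Ct\nu K,\qquad
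\tr\mB_m=K\sum_{n\ne m}\big(\norm{\vy_n}^2-\sigma_w^2L\big)\ge K^2\Big(1-\frac{\mu^2}{M}-\frac{Ct\nu}{\sqrt K}\Big).
\]
The matrix $\mB_m$ is independent of $\mPhi_m$. We may therefore apply Lemma~\ref{lem:gauss}(ii) conditionally on $\mB_m$, and afterwards intersect with $\mathcal E$. On $\mathcal E$, outside an event of probability $Me^{-t}$, this gives for all $m$
\[
\lambda_{\min}(\mPhi_m^*\mB_m\mPhi_m)\ge K^2\Big(1-\frac{\mu^2}{M}-Ct\nu\sqrt{\frac{D+t}{K}}\Big)\ge\frac{K^2}{2},
\]
where the last step is \eqref{eq:cond}.

\medskip\noindent\textbf{Off-diagonal block portion:}
Put $\mZ_m=\mX_m-\E\mX_m$. These matrices are independent, because $\mX_m$ depends only on $(\mPhi_m,\vw_m)$. To compute their moments, fix a unit vector $\vz\in\cz^L$ and set $\mG=\mS\mC_{\vz}\mT_{\vx}$. By \eqref{eq:frob}, $\fro{\mG}^2\le\kappa K$. Since $\mC_{\vy_m}\vz=\mC_{\vz}\vy_m$,
\[
\mX_m^*\vz=\mPhi_m^*\mG\mPhi_m\vu_m+\mPhi_m^*\mS\mC_{\vz}\vw_m .
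\]
The noise is centered and independent of $\mPhi_m$. Lemma~\ref{lem:gauss}(i) and \eqref{eq:scales} therefore yield
\begin{align}
\E\mX_m^*\vz&=\tr(\mG)\,\vu_m,\label{eq:mean}\\
\E\norm{\mZ_m^*\vz}^2&=D\fro{\mG}^2\norm{\vu_m}^2+DK\sigma_w^2\le\nu DK/M.\label{eq:var}
\end{align}
By \eqref{eq:mean}, $\vz^*\sum_m(\E\mX_m)\vv_m=\overline{\tr(\mG)}\,\vu^*\vv$ for every $\vz$. Thus the means contribute nothing when $\vv\perp\vu$, and for such unit vectors
\begin{equation}\label{eq:gram}
\Big\Vert\sum_m\mX_m\vv_m\Big\Vert^2=\Big\Vert\sum_m\mZ_m\vv_m\Big\Vert^2\le\Big\Vert\sum_m\mZ_m\mZ_m^*\Big\Vert .
\end{equation}

Next we bound the summands. From \eqref{eq:mean} and $|\tr\mG|\le\sqrt K\fro{\mG}$ we get $\norm{\E\mX_m}^2\le\nu K^2/M$. By \eqref{eq:circ}, $\norm{\mX_m}\le\norm{\mT_{\vy_m}}\norm{\mPhi_m}$. Hence, on $\mathcal E$,
\[
\norm{\mZ_m}^2\le R:=Ct\nu K^2/M\qquad\text{for all }m .
\]
Let $\mP_m=\mZ_m\mZ_m^*$ if $\norm{\mZ_m}^2\le R$, and $\mP_m=\bm0$ otherwise. The $\mP_m$ are independent and satisfy $\bm0\preceq\mP_m\preceq\mZ_m\mZ_m^*$, so \eqref{eq:var} gives $\norm{\sum_m\E\mP_m}\le\nu DK$.

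Take $s=K^2/4$. By \eqref{eq:cond}, $s\ge e^2\nu DK$ and $s/R\ge t$. Theorem~\ref{thm:chernoff} shows that $\norm{\sum_m\mP_m}\le K^2/4$ outside an event of probability $Le^{-t}$. On $\mathcal E$ the truncation changes nothing, so the right side of \eqref{eq:gram} is at most $K^2/4$.

Insert the two bounds into \eqref{eq:split}. The excluded probability is at most $(M+L)e^{-t}\le2MLe^{-t}$.\qed

\subsection{Proof of Lemma~\ref{lem:res}}
Fix $m$ and a column $\vpsi$ of $\mPhi_m$, and put $\vphi=\mS^*\vpsi$. Then $\mT_{\vy_n}\vpsi=\mC_{\vh_n}\mT_{\vx}\vpsi+\mC_{\vphi}\vw_n$. By \eqref{eq:blocks} and \eqref{eq:cancel}, the corresponding entry of $\mA\vu$ is
\begin{align*}
r&=\sum_{n\ne m}\big(\mC_{\vh_n}\mT_{\vx}\vpsi+\mC_{\vphi}\vw_n\big)^*\big(\mC_{\vh_m}\vw_n-\mC_{\vh_n}\vw_m\big)-\sigma_w^2(M-1)L\,\vphi^*\vh_m\\
&=\vb^*\vw+\big(\vw^*\mQ\vw-\sigma_w^2\tr\mQ\big).
\end{align*}
Here $\vb$ and $\mQ$ depend only on $\mPhi$. Their blocks are, for $n\ne m$,
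\[
\vb_n=\mC_{\vh_m}^*\mC_{\vh_n}\mT_{\vx}\vpsi,\qquad
\mQ_{nn}=\mC_{\vphi}^*\mC_{\vh_m},\qquad
\mQ_{nm}=-\mC_{\vphi}^*\mC_{\vh_n},
\]
together with $\vb_m=-\sum_{n\ne m}\mC_{\vh_n}^*\mC_{\vh_n}\mT_{\vx}\vpsi$. All other blocks of $\mQ$ vanish. The identity $\tr\mQ=(M-1)L\,\vphi^*\vh_m$ comes from \eqref{eq:frob}.

Apply Theorem~\ref{thm:hw} conditionally on $\mPhi$. Outside an event of probability $2e^{-t}$,
\[
|r|\le C\big(\sigma_w\sqrt t\,\norm{\vb}+\sigma_w^2t\,\fro{\mQ}\big).
\]
On $\mathcal E$ we have $\norm{\vpsi}^2\le2K$ and $\norm{\mC_{\vh_n}}^2\le H:=t\mu^2K/M$ for all $n$. Therefore
\begin{align*}
\norm{\vb}^2&\le\big((M-1)+(M-1)^2\big)H^2\kappa\norm{\vpsi}^2\le2t^2\mu^4\kappa K^3,\\
\fro{\mQ}^2&\le2(M-1)HL\norm{\vpsi}^2\le4t\mu^2K^2L .
\end{align*}
Condition \eqref{eq:cond} implies $\eta M\ge1$, so $\sigma_w^2L\le K$. It follows that
\[
|r|\le Ct^{3/2}\mu^2\sqrt\kappa\,\sigma_wK^{3/2}.
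\]
Take a union bound over the $MD\le ML$ entries of $\mA\vu$. Since $\sqrt{MD}\,\sigma_wK^{3/2}=K^2\sqrt{D/(\eta L)}$, the lemma follows.\qed

\section{Conclusion}
The guarantees of Lee, Krahmer, and Romberg follow from a one-sided bound on a quadratic form and an entrywise bound on one vector. The argument gives the rate $\sqrt{D/(\eta L)}$, up to logarithms, for both source models. We have not optimized the logarithmic factors. Proposition~\ref{prop:main} also allows $\eta<1$, at the price of larger $M$ and $K$. In that regime, which lies outside the two main theorems, it does not replace \cite[Proposition~3.3]{lkr}, where a larger $L$ compensates for the noise.

\appendix
\section{Toolbox: Complex Subgaussian Vectors}\label{sec:toolbox}
We derive Theorem~\ref{thm:hw} from the real case, without assuming that the real and imaginary parts of an entry are independent. Let $\va$ be a real vector with independent centered entries satisfying $\E\exp(a_j^2/\tau^2)\le2$. In moment form, the cited inequalities state that for $p\ge1$
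\[
\norm{\vb^\top\va}_{L^p}\le C\sqrt p\,\norm{\vb},\qquad
\norm{\va^\top\mQ\va-\E\va^\top\mQ\va}_{L^p}\le C\big(\sqrt p\,\fro{\mQ}+p\norm{\mQ}\big).
\]
They extend to complex $\vb$ and $\mQ$ by taking real and imaginary parts.

Write $\vxi=\va+\mathrm i\va'$. The bound for $\vb^*\vxi$ follows from the triangle inequality. For the quadratic form,
\[
\vxi^*\mQ\vxi=\va^\top\mQ\va+\va'^\top\mQ\va'+\mathrm i\,\va^\top\mN\va',\qquad \mN=\mQ-\mQ^\top .
\]
The first two terms are covered by the real case. For the third we use the decoupling device from the proof in \cite{rv}. Since $\mN$ has zero diagonal, $\va^\top\mN\va'$ is four times the average, over all $I\subseteq\{1,\dots,n\}$, of
\[
\sum_{j\in I,\ k\notin I}N_{jk}\,a_ja'_k .
\]
Each such sum is a centered quadratic form in the independent real variables $(a_j)_{j\in I}$ and $(a'_k)_{k\notin I}$. Its matrix is a submatrix of $\mN$ padded with zeros, so the real bound applies to it. Minkowski's inequality carries the bound over to the average. Markov's inequality with $p=t$ then gives Theorem~\ref{thm:hw}.

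\end{document}
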